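\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\MDH}{\mathcal M_{\mathrm{DH}}}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\type}{type}

\title{Sections of Every Degree of the Deligne--Hitchin Twistor Space}
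\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the topological types of holomorphic sections of the $\SL(n,\C)$ Deligne--Hitchin moduli space of a compact Riemann surface of genus $g\geq2$. For every surface and every $n\geq2$, each integer is shown to be the degree of the hyperholomorphic line bundle along an irreducible holomorphic section with the normal bundle of a twistor line. The space of sections therefore has infinitely many connected components. Unless $g=n=2$, every continuous section of the irreducible locus is homotopic to such a holomorphic section. We also find infinitely many components on which the energy functional has no critical point.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g\geq2$, and let $n\geq2$. The irreducible solutions of the self-duality equations for $\SL(n,\C)$ form a hyperK\"ahler manifold $M$ of complex dimension $2d$, where $d=(n^2-1)(g-1)$ \cite{Hit87}. Its twistor space $Z$ is the irreducible locus of the Deligne--Hitchin moduli space $\MDH$ of $\lambda$-connections \cite{Si97}. Each point of $M$ gives a twistor line, which is a holomorphic section of $\varpi\colon Z\to\CP$ with normal bundle $\cO(1)^{\oplus2d}$. This article is about the other holomorphic sections. We write $\cS$ for the space of all holomorphic sections of $\MDH$, $\cS^{\rm irr}\subset\cS$ for those with values in $Z$, and $\cS'\subset\cS^{\rm irr}$ for those with normal bundle $\cO(1)^{\oplus2d}$.

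Beck, Biswas, Heller and R\"oser \cite{BBHR} proved that the energy functional of \cite{BeHeRo} is a moment map for the circle action on $\cS'$, and they computed the degree of the hyperholomorphic line bundle $L_Z$ along $\C^*$-fixed sections. They concluded that $\cS^{\rm irr}$ is disconnected when $n=2$, since it contains a fixed section of degree $1-g$ while twistor lines have degree zero \cite[Theorem~5.17]{BBHR}. As they point out, this section does not belong to $\cS'$. Fixed sections, which are also studied in \cite{HHZ}, take only finitely many degrees. Another series of papers constructs real sections that are not twistor lines \cite{BHR,HH,Hel,HSW}, but all real sections have degree zero. To our knowledge, it has remained open whether $\cS^{\rm irr}$ has infinitely many components, and whether $\cS'$ contains any section of non-zero degree.

We prove that, for every $\Sigma$ and every $n\geq2$, the map
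\[
\cS'\longrightarrow\Z,\qquad s\longmapsto\deg s^*L_Z,
\]
is surjective. A section has a second topological invariant, its parity in $\Z/n\Z$. For $(g,n)\neq(2,2)$ we show that degree and parity can be prescribed independently (see Theorem~\ref{thm:main}). These two invariants classify continuous sections up to homotopy, so in this range \emph{every continuous section of $Z$ is homotopic to a holomorphic section with normal bundle $\cO(1)^{\oplus2d}$}. For all $g$ and $n$, each of $\cS'$, $\cS^{\rm irr}$ and $\cS$ has infinitely many connected components (see Corollary~\ref{cor:components}). Together with the moment map theorem of \cite{BBHR}, this yields infinitely many components of $\cS'$ on which the energy has no critical point. In rank two, its critical points on $\cS'$ all have degree zero (see Corollary~\ref{cor:energy}). We do not decide whether two homotopic holomorphic sections always lie in the same component, nor which homotopy classes occur when $g=n=2$.

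The sections are obtained by smoothing nodal curves, a technique taken from \cite{GHS,KMM}. There one attaches many rational curves to a given curve in order to make its normal bundle positive. This is impossible in $Z$: the fibres over $\C^*$ contain no compact curves, and the normal bundle of every section has degree $2d$. Instead, we attach a single long chain of rational curves at $\lambda=0$. A node of the spectral curve provides an infinite chain of Hecke curves in the Hitchin fibre, namely the simplest positive-dimensional affine Springer fibre of Kazhdan and Lusztig \cite{KL}. We compute the effect of attaching any finite piece of it, and find that the position of the piece can be chosen so that the smoothing has the right normal bundle. The computation is modelled on Hitchin's description of sections of $xy=\prod_i(z-p_i)$, in which the zeros of the factors are distributed between $x$ and $y$ \cite{Hit79}, and on its periodic version, the Ooguri--Vafa space \cite{GMN,OV}. To change the parity we use a gauge transformation which is singular at $\lambda=0$, of the kind appearing in \cite{Si10} and \cite[Example~4.4]{BBHR}.

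Section~\ref{sec:chains} proves a smoothing theorem for a general holomorphic submersion onto $\CP$. In Section~\ref{sec:DH} we define the topological type of a section and construct chains in the Deligne--Hitchin moduli space. The existence theorem and its consequences are proved in Section~\ref{sec:main}.

\section{Sections and chains of rational curves}\label{sec:chains}

Throughout this section, $\varpi\colon V\to\CP$ is a holomorphic submersion, $\lambda$ is the affine coordinate on $\CP$, and $V_0=\varpi^{-1}(0)$. The complex manifold $V$ need not be Hausdorff. The normal bundle of a section $s$ is $N_s=s^*T_\varpi V$. Twisting by $\cO(-l)$ is realized by imposing a zero of order $l$ at $\lambda=\infty$.

\subsection{Deformations of nodal curves}\label{ss:def}

A holomorphic map $f\colon\Gamma\to V$ from a nodal curve is an \emph{immersion} if it is an embedding locally on $\Gamma$. Its conormal sheaf $\mathcal I/\mathcal I^2$ is then a vector bundle on $\Gamma$, whose dual we denote by $N_{\Gamma/V}$, or by $N_\Gamma$. At a node $q$ we have $\mathcal I=(xy,w_1,w_2,\dots)$ in suitable coordinates, and the kernel of $N_\Gamma^*|_q\to T^*_{f(q)}V$ is the line $\ell_q$ spanned by $xy$. A section of $N_\Gamma$ \emph{smooths} $q$ if it is non-zero on $\ell_q$.

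We use the following standard facts. If $\Gamma$ is compact and $H^1(\Gamma,N_\Gamma)=0$, the small deformations of $f\colon\Gamma\to V$ are parametrized by a manifold with tangent space $H^0(\Gamma,N_\Gamma)$. Their normal bundles form a vector bundle on the universal curve. Along an arc tangent to $\nu\in H^0(\Gamma,N_\Gamma)$, every node smoothed by $\nu$ disappears. Indeed, by gluing small coordinate neighbourhoods along $\Gamma$, one factors $f$ as an embedding into a Hausdorff manifold followed by a local biholomorphism. The assertions then describe the Douady space \cite{Dou} at a compact local complete intersection. Compare \cite[Section~2]{GHS}.

\subsection{Attaching a chain to a section}

Let $T=\bigcup_{i\in\Z}C_i$ be the following nodal curve. Each $C_i$ is a projective line with an affine coordinate $u$, and the point $u=\infty$ of $C_i$ is glued to the point $u=0$ of $C_{i+1}$ to form a node $q_i$. Let $p\in C_1$ be the point $u=1$. For $a<b$, put $T_{a,b}=C_{a+1}\cup\dots\cup C_b$. This curve has $b-a$ components and joins $q_a$ to $q_b$. An extension of trivial vector bundles on $T$ is trivial, because it is trivial on each component and $T$ is a tree.

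\begin{Definition}\label{def:chain}
A \emph{chain} in $V$ is an immersion $f\colon T\to V_0$ together with a section $\theta$ of $N^*_{T/V}$ such that
\begin{itemize}\itemsep=0pt
\item[(C1)] the bundle $N_{T/V_0}$ is trivial;
\item[(C2)] the image of $\theta$ in $N^*_{T/V_0}$ vanishes nowhere;
\item[(C3)] for each integer $i$, the image of $\theta(q_i)$ in $T^*_{f(q_i)}V$ is $i\,\rd\lambda$.
\end{itemize}
\end{Definition}

The model for a finite piece of a chain is the exceptional curve of a small resolution of $xy=\prod_i(z-i\lambda)$, with $\theta=\rd z$.

Fix a chain and a holomorphic section $s$ with $s(0)=f(p)$, and put $\beta=\theta(p)(\dot s(0))\in\C$. By (C1) and (C2), the bundle $N^*_{T/V}$ has a global frame
\[
\rd\lambda,\quad\theta_0=\theta-\beta\,\rd\lambda,\quad\theta_1,\ \dots,\ \theta_m
\]
in which every $\theta_l(p)$ annihilates $\dot s(0)$. Near $p$, each $\theta_l$ is then represented by a function $w_l$ vanishing on both $C_1$ and $s$. We thus obtain coordinates $(\lambda,u,w_0,\dots,w_m)$ near $s(0)$, extending the coordinate $u$ of $C_1$, in which
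\[
s=\{u=1,\ w=0\},\qquad C_1=\{\lambda=0,\ w=0\}.
\]
Let $N^+\supset N_s$ be the sheaf of meromorphic sections of $N_s$ which are holomorphic away from $0$ and near $0$ have the form
\begin{equation}\label{eq:Nplus}
v=\lambda^{-1}v_u\,\partial_u+\sum_{l=0}^mv_l\,\partial_{w_l},\qquad v_u,\,v_l\ \text{holomorphic}.
\end{equation}
Put $r(v)=v_u(0)$ and $\epsilon(v)=v_0(0)$, and define subsheaves of $N^+$ by
\[
N^-=\{r=\epsilon=0\},\qquad N^c=\{r=c\,\epsilon\}\quad(c\in\C).
\]

\begin{Lemma}\label{lem:push}
Let $a\leq0<b$ be integers different from $\beta$, and let $\Gamma$ be obtained by gluing $0\in\CP$ to $p\in T_{a,b}$, immersed in $V$ by $s$ and $f$. Put
\begin{equation}\label{eq:c}
c=\frac1{b-\beta}-\frac1{a-\beta}.
\end{equation}
Then $H^e(\Gamma,N_\Gamma(-l))\cong H^e(\CP,N^c(-l))$ for all $e$ and $l$, where for $e=0$ the isomorphism is restriction to $\CP$. If $\nu\in H^0(\Gamma,N_\Gamma)$ has $\epsilon(\nu)\neq0$, then $\nu$ smooths all nodes of $\Gamma$, and $\rd\lambda(\nu)$ has a simple zero at a point $p'\in C_1\setminus\{q_0,q_1,p\}$.
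\end{Lemma}

\begin{proof}
By (C2) and (C3), the line $\ell_{q_i}$ is spanned by
\begin{equation}\label{eq:node}
\theta-i\,\rd\lambda=\theta_0+(\beta-i)\,\rd\lambda .
\end{equation}
The normal bundle of $T_{a,b}$ is the sheaf of sections of $N_{T/V}|_{T_{a,b}}$ which smooth neither $q_a$ nor $q_b$. Near $p$, the ideal of $\Gamma$ is generated by $\lambda(u-1),w_0,\dots,w_m$. It follows that $N_\Gamma|_{\CP}=N^+$, and that a section $\nu$ of $N_\Gamma|_{T_{a,b}}$ is given by its components $\Lambda=\rd\lambda(\nu)$ and $\nu_l=\theta_l(\nu)$, subject to the following conditions. The $\nu_l$ are holomorphic, $\Lambda$ is holomorphic except for at most a simple pole at $p$, and
\begin{equation}\label{eq:ends}
\nu_0(q_a)=(a-\beta)\Lambda(q_a),\qquad\nu_0(q_b)=(b-\beta)\Lambda(q_b).
\end{equation}
Such a section matches \eqref{eq:Nplus} at the node $p$ exactly when $r(v)=\Res_p(\Lambda\,\rd u)$ and $v_l(0)=\nu_l(p)$ for all $l$.

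A global section of $\cO(p)$ on $T_{a,b}$ is constant on the components to either side of $C_1$, and its values at $q_a$ and $q_b$ can be prescribed freely and determine it. Hence the two conditions \eqref{eq:ends} are independent on the global sections of $\cO(p)\oplus\cO^{\oplus(m+1)}$, and so $H^1(T_{a,b},N_\Gamma|_{T_{a,b}})=0$. A global section of $N_\Gamma|_{T_{a,b}}$ is determined by the constants $\nu_0=\epsilon,\nu_1,\dots,\nu_m$, which are arbitrary, and it satisfies
\begin{equation}\label{eq:Lambda}
\Lambda(q_0)=\frac{\epsilon}{a-\beta},\qquad\Lambda(q_1)=\frac{\epsilon}{b-\beta},\qquad
\Lambda|_{C_1}=\frac{\epsilon}{b-\beta}+\frac{c\,\epsilon}{u-1}.
\end{equation}
Thus a germ $v$ of $N^+$ at $0$ extends over $T_{a,b}$ if and only if $r(v)=c\,\epsilon(v)$, and the extension is unique. The direct image of $N_\Gamma$ under the contraction $\Gamma\to\CP$ is therefore $N^c$, and the higher direct image vanishes. This proves the first assertion.

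Suppose that $\epsilon\neq0$. Then $r=c\,\epsilon\neq0$, so $p$ is smoothed. For $a<i<b$, the value of \eqref{eq:node} on $\nu$ at $q_i$ is
\[
\epsilon\,\frac{a-i}{a-\beta}\quad\text{if }i\leq0,\qquad\epsilon\,\frac{b-i}{b-\beta}\quad\text{if }i\geq1,
\]
so $q_i$ is smoothed as well. By \eqref{eq:Lambda}, the function $\Lambda$ has a simple zero on $C_1$ at $u=(b-\beta)/(a-\beta)$, which is not $0$, $1$ or $\infty$.
\end{proof}

\subsection{Smoothing with control of the normal bundle}

\begin{Theorem}\label{thm:smooth}
Let $s$ be a holomorphic section through the point $f(p)$ of a chain. Assume that
\begin{itemize}\itemsep=0pt
\item[$(a)$] $H^0(N^-(-2))=0$ and $H^1(N^-(-1))=0$;
\item[$(b)$] the map $(r,\epsilon)\colon H^0(N^+(-2))\to\C^2$ is not surjective.
\end{itemize}
Then for every $k\geq4$ there are integers $a\leq0<b$ with $b-a=k$ such that $s\cup T_{a,b}$ deforms to holomorphic sections $s_t$, $0<|t|\ll1$, with
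\[
s_t(\infty)=s(\infty),\qquad H^0(N_{s_t}(-2))=0 .
\]
Moreover, $s_t(0)$ converges to $f(p')$ for some $p'\in C_1\setminus\{q_0,q_1\}$.
\end{Theorem}

\begin{proof}
By $(a)$ and $(b)$, the map $(r,\epsilon)$ embeds $H^0(N^+(-2))$ into a line in $\C^2$. Hence $H^0(N^c(-2))=0$ for all but at most one $c\in\C$. There are $k$ pairs $a\leq0<b$ with $b-a=k$, and at most one of them has $\beta\in\{a,b\}$. For the others, \eqref{eq:c} reads
\[
c=\frac{-k}{(a-\beta)(a+k-\beta)},
\]
so each value of $c$ occurs at most twice. Since $k\geq4$, we can choose a pair to which Lemma~\ref{lem:push} applies and for which $H^0(N_\Gamma(-2))=H^0(N^c(-2))=0$.

The vanishing of $H^1(N^-(-1))$ implies that $H^1(N^c(-1))=0$ and that $N^c(-1)$ has a global section with $\epsilon\neq0$. Let $\nu\in H^0(N_\Gamma(-1))$ be the corresponding section. Since $H^1(N_\Gamma(-1))=0$, the deformation space of $\Gamma$ is smooth and evaluation at $\infty$ is a submersion on it. We can therefore choose an arc $\Gamma_t$ tangent to $\nu$ along which the value at $\infty$ is constant. By Lemma~\ref{lem:push}, the curve $\Gamma_t$ is smooth for small $t\neq0$. It is connected and has degree one over $\CP$, so it is a section $s_t$. Semicontinuity gives $H^0(N_{s_t}(-2))=0$. Near $p'$, the function $\lambda$ on $\Gamma_t$ equals $t\Lambda(u)+O(t^2)$, so its unique zero on $\Gamma_t$ tends to $p'$.
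\end{proof}

\section{Chains in the Deligne--Hitchin moduli space}\label{sec:DH}

\subsection{Simple $\lambda$-connections and the type of a section}

We follow the conventions of \cite[Section~4]{BBHR}. Thus $Z$ is obtained by gluing the moduli spaces of stable $\SL(n,\C)$ $\lambda$-connections $(\bar\partial,D)$ on a fixed smooth bundle $E$ over $\Sigma$ and over $\overline\Sigma$. It carries a relative symplectic form $\omega$ with values in $\cO(2)$ and a real structure $\tau_Z$. The induced involution on sections is denoted by $\tau$. The twistor line of a solution $(\nabla,\Phi)$ of the self-duality equations has the lift
\begin{equation}\label{eq:twistor}
\lambda\longmapsto\bigl(\bar\partial^\nabla+\lambda\Phi^*,\ \lambda\partial^\nabla+\Phi\bigr).
\end{equation}

Some intermediate steps of our construction leave the stable locus. A $\lambda$-connection is \emph{simple} if its endomorphisms are scalars. Its trace-free deformation complex then has $\mathbb H^0=0$, and also $\mathbb H^2=0$ by Serre duality, so its Kuranishi family is universal and smooth over the $\lambda$-line. As for simple bundles \cite{LO}, these families are the charts of a possibly non-Hausdorff complex manifold. Deligne's gluing gives a holomorphic submersion
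\[
\varpi\colon\tZ\longrightarrow\CP
\]
which contains $Z$ as an open subset. Both $\omega$ and $\tau_Z$ extend to $\tZ$ by the same formulae. In particular, $N_s^*\cong N_s(-2)$ for every holomorphic section $s$ of $\tZ$. Hence $N_s\cong\cO(1)^{\oplus2d}$ if and only if $H^0(N_s(-2))=0$. Following \cite{JV}, we then call $s$ \emph{regular}. Regularity is an open condition, and at a regular section the evaluation map at any point of $\CP$ is a submersion.

Let $\cG=\Gamma(\Sigma,\SL(E))$, and let $\overline\cG$ be its quotient by the constant central subgroup. The simple $\lambda$-connections form a principal $\overline\cG$-bundle over $\tZ$. A continuous map $s\colon S^2\to\tZ$ therefore defines an element of $\pi_1(\overline\cG)$ and a projective bundle on $\Sigma\times S^2$. The latter is the projectivization of a vector bundle $\mathbb E$ of degree zero along $\Sigma$, which is unique up to a line bundle from $S^2$. We set
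\[
\type(s)=\Bigl(\int_{\Sigma\times S^2}c_2(\mathbb E),\ \deg\mathbb E|_{\{x\}\times S^2}\bmod n\Bigr)\in\Z\times\Z/n\Z,
\]
and call the two entries the \emph{degree} and the \emph{parity} of $s$. For $n=2$ the parity appears in \cite{BHR}. The group $\cG$ is connected and $c_2$ identifies $\pi_1(\cG)$ with $\Z$. The exact sequence $0\to\pi_1(\cG)\to\pi_1(\overline\cG)\to\Z/n\Z\to0$ thus shows that the type identifies $\pi_1(\overline\cG)$ with $\Z\times\Z/n\Z$. When a tree of rational curves is smoothed, the types of its components add.

\begin{Lemma}\label{lem:type}
\begin{itemize}\itemsep=0pt
\item[$(a)$] Twistor lines have type $(0,0)$, and $\type(\tau(s))=-\type(s)$. The degree of a section $s$ of $Z$ equals $\deg s^*L_Z$.
\item[$(b)$] If $(g,n)\neq(2,2)$, the type is a bijection from the set of homotopy classes of continuous sections of $Z$ to $\Z\times\Z/n\Z$.
\end{itemize}
\end{Lemma}

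\begin{proof}
The lifts \eqref{eq:twistor} identify the principal bundle over $Z=S^2\times M$ with the pullback of its restriction to $Z_0=M$. So twistor lines have type zero. The smooth bundle underlying $L_Z$ is the pullback of the determinant line bundle on $Z_0$ \cite[Section~4.3]{BBHR}, whose degree on a sphere is $\int c_2(\mathbb E)$ by the index theorem for families. The involution $\tau_Z$ lifts to the principal bundle and intertwines the action of $\overline\cG$ with the automorphism $\gamma\mapsto(\gamma^*)^{-1}$, which is homotopic to the identity. As the antipodal map has degree $-1$, this proves $(a)$.

For $(b)$, let $\mathcal N$ be the moduli space of stable bundles of rank $n$ with trivial determinant. We use two known results, both valid when $(g,n)\neq(2,2)$. First, the non-stable holomorphic structures on $E$ have complex codimension at least $(n-1)(g-1)\geq2$, so that the stable ones form a $2$-connected space \cite{DU}. Hence $\pi_1(\mathcal N)=0$ and $\pi_2(\mathcal N)\cong\pi_1(\overline\cG)$. Second, the complement of $T^*\mathcal N$ in $Z_0$ has complex codimension at least two \cite[Theorem~II.6]{Fal}. It follows that $M$ is simply connected and $\pi_2(M)\cong\pi_1(\overline\cG)$. Finally, a continuous section of $Z$ is the same as a map $S^2\to M$.
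\end{proof}

\subsection{Nodal spectral curves}

Let $h\colon\tZ_0\to B=\bigoplus_{i=2}^nH^0(\Sigma,K_\Sigma^i)$ be the Hitchin map, with components $\tr\Phi^i$. We have $\dim B=d$, and functions pulled back from $B$ Poisson commute \cite{Hit87b}. Suppose that the spectral curve $\pi\colon S\to\Sigma$ of a point $b_0\in B$ is nodal, by which we mean that it has at worst nodes. Higgs bundles over $b_0$ are the direct images of torsion-free sheaves of rank one on $S$ \cite{BNR,Sch}, and we identify them with these sheaves. They are all stable if $S$ is irreducible. Being an invertible sheaf on a nodal curve is an open condition in $\tZ_0$. For a set $J$ of nodes, let $S_J$ be the normalization of $S$ at $J$.

\begin{Definition}
A \emph{nodal pair} $(y,J)$ consists of a point $y\in\tZ_0$ which is an invertible sheaf on a nodal spectral curve $S$, and a set $J$ of nodes of $S$, such that $S_J$ is connected and both branches at each node in $J$ are unramified over $\Sigma$.
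\end{Definition}

For $j\in J$, choose a small disc $\Delta\subset\Sigma$ with a coordinate $t$ centred at $\pi(j)$. The two branches are the graphs of holomorphic $1$-forms $\alpha_\pm$, and $\alpha_+-\alpha_-$ has a simple zero at $t=0$. Every Higgs bundle over a point near $b_0$ splits on $\Delta$ as $E'\oplus E''$, where $E'$ has rank two and belongs to these branches. Near $\partial\Delta$, the forms $\alpha_\pm$ continue as simple eigenvalues of the Higgs field, with eigenprojections $\Pi_\pm$. Define a holomorphic function near $b_0$ by
\begin{equation}\label{eq:period}
z_j=-\frac1{2\pi\sqrt{-1}}\oint_{\partial\Delta}\alpha_+ .
\end{equation}
Write the discriminant of the Higgs field on $E'$ as a unit times $(t-t_0)^2-\delta$. Expanding its square root shows that $z_j$ is a unit times $\delta$. So the node $j$ persists exactly on $\{z_j=0\}$. We also regard $z_j$ as a function on an open subset of $\tZ_0$ and denote its Hamiltonian vector field by $X_j$.

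\begin{Lemma}\label{lem:ham}
Let $(y,J)$ be a nodal pair with spectral curve $S$.
\begin{itemize}\itemsep=0pt
\item[$(a)$] Up to a non-zero constant, $X_j$ is the infinitesimal regluing along $\partial\Delta$ by $\Pi_+-\Pi_-$. The covectors $\rd z_j\in T^*_{b_0}B$, $j\in J$, are linearly independent, and the $X_j(y)$ span the subspace
\[
W=\ker\bigl(H^1(S,\cO_S)\to H^1(S_J,\cO_{S_J})\bigr)\subset T_y\tZ_0 .
\]
\item[$(b)$] The map $h$ is a submersion at invertible sheaves on $S$. At a sheaf which fails to be invertible exactly at one node $j\in J$, the kernel of $(\rd h)^*$ is spanned by $\rd z_j$.
\end{itemize}
\end{Lemma}

\begin{proof}
The sheaf $\pi_*\cO_S=\bigoplus_{i=0}^{n-1}K_\Sigma^{-i}$ is the algebra of polynomials in $\Phi$. Serre duality identifies $T^*_{b_0}B$ with the trace-free part of $H^1(S,\cO_S)$. The variation of $\tr\Phi^{i+1}$ is $(i+1)\tr(\Phi^i\dot\Phi)$. Hence, with the corresponding normalization, the Hamiltonian vector of a covector at a sheaf $F$ is its image under
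\begin{equation}\label{eq:action}
H^1(S,\cO_S)\longrightarrow H^1(S,\mathcal End\,F)=H^1(\Sigma,\ker\operatorname{ad}\Phi).
\end{equation}
Here the trace-free part of the last group injects into $T_F\tZ_0$.

The variation of $\alpha_+$ is $\tr(\Pi_+\dot\Phi)$, so $\rd z_j$ is a non-zero multiple of the class of the \v Cech cocycle $\Pi_+$ along $\partial\Delta$. This equals the class of $\frac12(\Pi_+-\Pi_-)$, since $\Pi_++\Pi_-$ extends over $\Delta$. It is also the coboundary of a generator of the stalk of $\cO_{S_J}/\cO_S$ at $j$. Because $S_J$ is connected, the sequence
\[
0\longrightarrow\C^J\longrightarrow H^1(S,\cO_S)\longrightarrow H^1(S_J,\cO_{S_J})\longrightarrow0
\]
is exact. Both assertions now follow from \eqref{eq:action}, since $\mathcal End\,F$ is $\cO_S$ in the first case of $(b)$ and $\cO_{S_{\{j\}}}$ in the second.
\end{proof}

\subsection{The chain of Hecke curves at a node}

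\begin{Proposition}\label{prop:chain}
Let $(y,J)$ be a nodal pair over $b_0$, let $j\in J$, and put $J'=J\setminus\{j\}$. There is an immersion $f\colon T\to\tZ_0$ with image in $h^{-1}(b_0)$ and $f(p)=y$ which has the following properties.
\begin{itemize}\itemsep=0pt
\item[$(a)$] Each $C_i$ has type $(1,0)$. The smooth points of $T$ map to invertible sheaves, and there $X_j$ spans the tangent line of $T$.
\item[$(b)$] The locus $Y=\{z_l=0\text{ for all }l\in J'\}\subset\tZ_0$ is cut out transversally along $f(T)$. The bundle $N_{T/Y}$ is trivial, and $z_j$ defines a nowhere vanishing section of $N^*_{T/Y}$.
\item[$(c)$] This section lifts to a section $\theta$ of $N^*_{T/\tZ}$ which satisfies {\rm(C3)}.
\end{itemize}
\end{Proposition}

\begin{proof}
Since $y$ is invertible at $j$, there are eigenvectors $e_\pm$ on $\Delta\setminus\{0\}$ such that $E'$ is generated over $\cO_\Delta$ by $e_++e_-$ and $te_+$. For $u\in C_i$, replace $E'$ by the lattice
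\begin{equation}\label{eq:lattice}
\bigl\langle\,t^ie_+,\ t^{2-i}e_-,\ t^{i-1}e_++u\,t^{1-i}e_-\,\bigr\rangle,
\end{equation}
where the last generator is $t^{1-i}e_-$ if $u=\infty$. Leave the Higgs bundle unchanged elsewhere. These lattices are $\Phi$-invariant because $\alpha_+(0)=\alpha_-(0)$, and they all have the same determinant. The two prescriptions at $q_i$ both give $\langle t^ie_+,t^{1-i}e_-\rangle$. The resulting sheaves on $S$ are invertible, except that those at the points $q_i$ fail to be invertible at $j$. They are all simple, since $S_{\{j\}}$ is connected. This defines $f$.

\emph{Proof of $(a)$.} The family $\mathbb E$ on $\Sigma\times C_i$ contains a constant family as a subsheaf, with quotient $\cO_{C_i}(-1)$ supported on $\{t=0\}\times C_i$. Thus $c_1(\mathbb E)=0$ and $\int\operatorname{ch}_2(\mathbb E)=-1$, so $C_i$ has type $(1,0)$. Rescaling the two eigenlines rescales $u$. By Lemma~\ref{lem:ham}, the field $X_j$ is therefore a constant multiple of $\rd f(u\partial_u)$, and it is non-zero for $u\neq0,\infty$. In particular, $f$ is an immersion away from the nodes.

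\emph{Proof of $(b)$.} At $q_i$, the Higgs field on $E'$ is $\operatorname{diag}(\alpha_+,\alpha_-)$ in the frame $(t^ie_+,t^{1-i}e_-)$. Under a holomorphic perturbation $(\varphi_{kl})$ of this matrix, $\alpha_+$ changes by
\[
\varphi_{11}+\frac{\varphi_{12}\varphi_{21}}{\alpha_+-\alpha_-}
\]
up to terms of third order. Hence $f(q_i)$ is a critical point of $z_j$, with quadratic term $-\Res_{t=0}\varphi_{12}\varphi_{21}/(\alpha_+-\alpha_-)$. Let $v_+$ and $v_-$ be the derivatives of $f$ at $q_i$ along $C_{i+1}$ and $C_i$, in the coordinates $u$ and $u^{-1}$. By \eqref{eq:lattice}, the only non-zero entry of $v_+$ is $\varphi_{21}=(\alpha_--\alpha_+)/t$, and that of $v_-$ is $\varphi_{12}=(\alpha_+-\alpha_-)/t$. The Hessian of $z_j$ on $x_+v_++x_-v_-$ is thus a non-zero multiple of $x_+x_-$. It follows that $v_\pm$ are independent, so that $f$ is an immersion at $q_i$, and that $z_j$ spans $\ell_{q_i}$.

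Complete $z_j$ to coordinates $z_j,h_1,\dots,h_{d-1}$ on $B$ centred at $b_0$, in such a way that the functions $z_l$, $l\in J'$, occur among the $h_k$. By Lemma~\ref{lem:ham}$(b)$, the differentials $\rd h_k$ are independent at every point of $f(T)$. So $Y$ is cut out transversally, and the coordinates other than the $z_l$, $l\in J'$, give $d-|J'|$ pointwise independent sections of $N^*_{T/Y}$.

The Hamiltonian vector fields of $h_1,\dots,h_{d-1}$ are tangent to $Y$ and are annihilated by these sections. They are pointwise independent modulo the tangent space of $T$. At a smooth point this holds because that tangent space is spanned by $X_j$. At $q_i$, they lie in the kernel of the Hessian of $z_j$, since they preserve $z_j$, whereas the Hessian is non-degenerate on $\langle v_+,v_-\rangle$. Comparing ranks, we obtain an exact sequence
\[
0\longrightarrow\cO_T^{\oplus(d-1)}\longrightarrow N_{T/Y}\longrightarrow\cO_T^{\oplus(d-|J'|)}\longrightarrow0,
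\]
and $N_{T/Y}$ is trivial.

\emph{Proof of $(c)$.} We extend \eqref{eq:period} to first order in $\lambda$. Consider the Kuranishi family at a point of $T$, and restrict it to a thin annulus around $\partial\Delta$. Since $\alpha_+$ is a simple eigenvalue there, its eigenline extends uniquely to a line subbundle which is $D$-invariant modulo $\lambda^2$. Choose a generator $e$ of it which equals $e_+$ at the given point of $T$, write $De=\alpha\otimes e$, and put
\[
\hat z=-\frac1{2\pi\sqrt{-1}}\oint_{\partial\Delta}\alpha\pmod{\lambda^2}.
\]
Multiplying $e$ by a unit of winding number zero does not change $\hat z$. These locally defined functions therefore agree along $T$, and they define a section $\theta$ of $N^*_{T/\tZ}$ which lifts $z_j$.

A tangent vector at $f(q_i)$ with $\rd\lambda=1$ is a $\lambda$-connection modulo $\lambda^2$. On $\Delta$ it has the form $\lambda\partial+\Phi+\lambda A$ with $A$ holomorphic, in a frame consisting of $t^ie_+$, $t^{1-i}e_-$ and a frame of $E''$. For a generator $t^ie_++O(\lambda)$ of the invariant line, the connection form is $\alpha_++\lambda A_{11}$, which is holomorphic on $\Delta$. Passing to the generator $e_++O(\lambda)$ adds $-i\lambda\,\rd t/t$, so $\hat z=i\lambda$. As this holds for every such tangent vector, (C3) follows.
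\end{proof}

\section{Sections of prescribed degree and parity}\label{sec:main}

\subsection{Raising the degree}

The sections with which we start need not be regular. We therefore work with a weaker condition, which improves each time a chain is attached.

\begin{Definition}
Let $s$ be a holomorphic section of $\tZ$ such that $(s(0),J)$ is a nodal pair. Let $N_J\subset N_s$ be the sheaf of sections $v$ with $\rd z_j(v(0))=0$ for all $j\in J$. We call $s$ \emph{$J$-regular} if $H^0(N_J(-2))=0$.
\end{Definition}

For $J=\varnothing$ this condition implies that $s$ is regular.

\begin{Proposition}\label{prop:raise}
Let $s$ be $J$-regular, let $j\in J$, and let $k\geq4$. There is a $(J\setminus\{j\})$-regular section $s'$ of $\tZ$ with
\[
s'(\infty)=s(\infty),\qquad\type(s')=\type(s)+(k,0).
\]
Here the nodes in $J\setminus\{j\}$ are continued to the nearby spectral curve of $s'(0)$. If $s$ lies in $Z$ and the spectral curve of $s(0)$ is irreducible, then $s'$ can be taken to lie in $Z$.
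\end{Proposition}

\begin{proof}
Take $J'$, $f$, $Y$ and $\theta$ from Proposition~\ref{prop:chain}. To preserve the nodes in $J'$, we modify $\tZ$ over $\lambda=0$. Remove a closed subset of $\tZ_0$ disjoint from $f(T)$, so that $Y$ becomes a closed submanifold cut out transversally by the $z_l$, $l\in J'$. Blow up $Y$ and delete the proper transform of the zero fibre. Call the result $V$. In local coordinates this replaces $z_l$ by $z_l/\lambda$ for $l\in J'$, so $V\to\CP$ is a submersion. Sections of $V$ correspond to sections of $\tZ$ with value in $Y$ at $0$, and the normal bundle in $V$ of such a section is $N_{J'}$.

The map $V_0\to Y$ is an affine bundle modelled on $\cO^{\oplus|J'|}$. Over each $C_i$ it has a unique section through any given point. Hence $f$ has a unique lift to $V_0$ which sends $p$ to the value at $0$ of the lift of $s$. Its normal bundle in $V_0$ is an extension of $N_{T/Y}$ by a trivial bundle. By Proposition~\ref{prop:chain}, this lift and the pullback of $\theta$ form a chain in $V$.

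We check the hypotheses of Theorem~\ref{thm:smooth}. On $N_{J'}$ we have $\epsilon(v)=\rd z_j(v(0))$, so $N^-=N_J$, and $H^0(N^-(-2))=0$ by assumption. The subspace $W$ of Lemma~\ref{lem:ham} is isotropic, and $N_J$ consists of the sections of $N_s$ with $v(0)\in W^\perp$. Thus $\omega$ identifies $N_J^*$ with $(N_s+\lambda^{-1}W)(-2)$, where $N_s+\lambda^{-1}W$ denotes the sheaf of sections with at most a simple pole at $0$ and residue in $W$. Since $W\subset W^\perp$, multiplication by $\lambda$ embeds $(N_s+\lambda^{-1}W)(-1)$ in $N_J$. Serre duality gives
\[
H^1(N_J(-1))^*\cong H^0\bigl((N_s+\lambda^{-1}W)(-3)\bigr)\hookrightarrow H^0(N_J(-2))=0 .
\]
This proves hypothesis $(a)$.

Let $v,v'\in H^0(N^+(-2))$, viewed as meromorphic sections of $N_s(-2)$. By \eqref{eq:Nplus} and skew-symmetry, $\omega(v,v')$ is a section of $\cO(-2)$ with at most a simple pole at $0$ and no other pole. It therefore vanishes. The image of $\partial_u$ at $s(0)$ is a non-zero multiple of $X_j$, so the residue of $\omega(v,v')$ is a non-zero constant times
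\[
r(v)\epsilon(v')-r(v')\epsilon(v).
\]
Hence this determinant is zero for all $v,v'$, which is hypothesis $(b)$.

Let $s'$ be the image in $\tZ$ of the section $s_t$ of Theorem~\ref{thm:smooth}, for small $t\neq0$. It has the stated type by Proposition~\ref{prop:chain}$(a)$. The point $s'(0)$ lies in $Y$ and is close to the invertible sheaf $f(p')$, so $(s'(0),J')$ is a nodal pair. The vanishing of $H^0(N_{s_t}(-2))$ says that $s'$ is $J'$-regular. Under the last hypothesis of the proposition, $s\cup f(T)$ lies in the open subset $Z$, and so does $s'$.
\end{proof}

\subsection{Changing the parity}

\begin{Proposition}\label{prop:parity}
For every $\rho\in\Z/n\Z$ there are a nodal pair $(y,J)$ with $J\neq\varnothing$ and a $J$-regular section $s$ of $\tZ$ of parity $\rho$ such that $s(0)=y$, and $\tau(s)(0)$ is a limit of invertible sheaves on the spectral curve of $y$.
\end{Proposition}

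\begin{proof}
Fix $1\leq n_1\leq n-1$ and put $n_2=n-n_1$. The positive powers of $K_\Sigma$ are base point free. By Bertini's theorem, general spectral curves $S_1,S_2$ of degrees $n_1,n_2$ over $\Sigma$, with no condition on the trace, are smooth and meet transversally at points where both are unramified. They are connected, and they meet in $n_1n_2(2g-2)\geq2$ points. After translation by a holomorphic $1$-form, $S=S_1\cup S_2$ is the spectral curve of a point of $B$. Let $J$ consist of all nodes of $S$ but one.

An invertible sheaf $F$ on $S$ is an extension
\[
0\longrightarrow L_1\longrightarrow F\longrightarrow L_2\longrightarrow0,\qquad L_1=F|_{S_1}(-S_1\cap S_2),\quad L_2=F|_{S_2}.
\]
Choose $F$ so that $E_1=\pi_*L_1$ and $E_2=\pi_*L_2$ have degrees $-1$ and $1$, and twist it by a line bundle from $\Sigma$ to make $\det\pi_*F$ trivial. The only non-zero proper invariant subbundle other than $E_1$ is $\pi_*(L_2(-S_1\cap S_2))$, which also has negative degree. Thus $F$ defines a point $y\in Z_0$, and $(y,J)$ is a nodal pair. The twistor line $\sigma$ through $y$ proves the proposition for $\rho=0$.

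Extensions between the Higgs bundles $E_1$ and $E_2$ are extensions between the sheaves $L_1$ and $L_2$ on the total space of $K_\Sigma$. There are no non-zero homomorphisms in either direction. Each of $\Ext^1(L_2,L_1)$ and $\Ext^1(L_1,L_2)$ is a direct sum of lines, one for each node, and an extension is invertible on $S$ exactly when all components of its class are non-zero.

Use the harmonic metric to split $E=E_1\oplus E_2$ smoothly. Then
\[
\nabla=\begin{pmatrix}\nabla_1&\psi\\-\psi^*&\nabla_2\end{pmatrix},\qquad
\Phi=\begin{pmatrix}\Phi_1&\varphi\\0&\Phi_2\end{pmatrix},
\]
where $\psi$ has type $(0,1)$ and $(\psi,\varphi)\neq0$. Apply the gauge transformation $\operatorname{diag}(1,\lambda)$ to \eqref{eq:twistor}. It multiplies the upper right blocks by $\lambda$ and the lower left blocks by $\lambda^{-1}$. The new family extends holomorphically to $\lambda=0$, with value
\[
y^\flat=\left(\begin{pmatrix}\bar\partial_1&0\\\varphi^*&\bar\partial_2\end{pmatrix},\
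\begin{pmatrix}\Phi_1&0\\-\psi^*&\Phi_2\end{pmatrix}\right).
\]
This is an extension of $E_1$ by $E_2$. Its class is non-zero, because its Serre pairing with the class of $y$ is
\[
\int_\Sigma\tr(\varphi\wedge\varphi^*-\psi\wedge\psi^*),
\]
a non-zero multiple of $\|\varphi\|^2+\|\psi\|^2$. Hence $y^\flat$ is simple, and it is a limit of invertible sheaves on $S$. We obtain a section $\sigma^\flat$ of $\tZ$ with $\sigma^\flat(0)=y^\flat$ which agrees with $\sigma$ away from $0$. Its clutching function has determinant $\lambda^{\pm n_2}$, so all non-zero parities occur as $n_1$ varies. Put $s=\tau(\sigma^\flat)$. Then $s(0)=y$ and $\tau(s)(0)=y^\flat$. It remains to prove that $s$ is $J$-regular.

Represent a local section of $N_{\sigma^\flat}$ near $0$ by a holomorphic family of infinitesimal deformations, and undo the gauge transformation. The result has at most a simple pole, with strictly upper triangular residue. This residue lies in the image of $\Ext^1(L_2,L_1)$ in $T_yZ_0$. Varying the extension class of $F$ gives invertible sheaves on $S$ with the same restrictions to $S_1$ and $S_2$. Since $H^1(\cO_{S_J})=H^1(\cO_{S_1})\oplus H^1(\cO_{S_2})$, the residue lies in the subspace $W$ of Lemma~\ref{lem:ham}. Thus
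\begin{equation}\label{eq:flop}
N_{\sigma^\flat}\subset N_\sigma+\lambda^{-1}W .
\end{equation}

Now let $v\in H^0(N_J(-2))$, where $N_J\subset N_s$. Then $\tau(v)$ is a section of $N_{\sigma^\flat}$ with a double zero at $0$. By \eqref{eq:flop}, both $v$ and $\tau(v)$ are holomorphic sections of $N_\sigma$, and
\[
v(\infty)=0,\qquad v(0)\in W^\perp,\qquad\tau(v)=\lambda v'\ \text{ with }\ v'(0)\in W .
\]
Consequently,
\[
\frac{\partial}{\partial\lambda}\Big|_{\lambda=0}\omega\bigl(v,\tau(v)\bigr)=\omega\bigl(v(0),v'(0)\bigr)=0 .
\]
Up to a non-zero constant, the left-hand side is the complexified K\"ahler form $\omega_I$ evaluated on $v$ and $\tau(v)$ \cite[Theorem~2.10]{BBHR}. Since $v(\infty)=0$, it is a non-zero multiple of the squared length of the real tangent vector $v+\tau(v)\in T_yM$. So $v=-\tau(v)$ vanishes at both $0$ and $\infty$. As $N_\sigma\cong\cO(1)^{\oplus2d}$, this forces $v=0$.
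\end{proof}

\subsection{The components of the space of sections}

\begin{Theorem}\label{thm:main}
Let $\Sigma$ be a compact Riemann surface of genus $g\geq2$, and let $n\geq2$, $k\in\Z$ and $\rho\in\Z/n\Z$. If $g=n=2$, assume that $\rho=0$. Then $\MDH(\Sigma,\SL(n,\C))\to\CP$ has an irreducible holomorphic section $s$ of parity $\rho$ with
\[
\deg s^*L_Z=k,\qquad N_s\cong\cO(1)^{\oplus2d}.
\]
\end{Theorem}

\begin{proof}
Suppose first that $(g,n)\neq(2,2)$. Proposition~\ref{prop:parity} gives a $J$-regular section $s_0$ of $\tZ$ of some type $(k_0,-\rho)$. Let $S$ be the spectral curve of $s_0(0)$. Choose integers $k_1\geq4|J|$ and $k_2\geq4$ with
\[
k=k_2-k_1-k_0 .
\]
Apply Proposition~\ref{prop:raise} once for each element of $J$, with chains of total length $k_1$. The result is a regular section $s_1$ of type $(k_0+k_1,-\rho)$ such that $s_1(\infty)=s_0(\infty)$ and $s_1(0)$ is an invertible sheaf on a nodal curve.

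The section $\tau(s_1)$ is regular, and its value $\tau(s_0)(0)$ at $0$ is a limit of invertible sheaves on $S$. Evaluation at $0$ is open near a regular section. Hence $\tau(s_1)$ has an arbitrarily small regular deformation $s_2$ for which $s_2(0)$ is an invertible sheaf on $S$. For any $j\in J$, the section $s_2$ is $\{j\}$-regular. One more application of Proposition~\ref{prop:raise}, with a chain of length $k_2$, gives a regular section $s_3$ of $\tZ$ of type $(k,\rho)$.

We now move $s_3$ into $Z$. Let $U$ be a small ball around $s_3$ in the manifold of regular sections, so that the evaluation map $U\times\CP\to\tZ$ is a submersion. The point $s_3(0)$ is an invertible sheaf on a nodal curve. So is $\tau(s_3)(0)$, since it is close to $s_1(0)$. By Lemma~\ref{lem:ham}$(b)$, almost every section in $U$ has smooth spectral curves at $0$ and $\infty$, and is thus stable there.

Over $\C^*$ we use the following result of Simpson \cite[Section~11]{Si94}: unless $g=n=2$, the reducible representations have codimension at least two in $\Hom(\pi_1(\Sigma),\operatorname{GL}(n,\C))$. The same holds for $\SL(n,\C)$, because $\Hom(\pi_1(\Sigma),\SL(n,\C))\times(\C^*)^{2g}$ is a finite \'etale cover of that variety. The preimage of $\tZ\setminus Z$ in $U\times\C^*$ is therefore analytic of codimension at least two, and its projection to $U$ has measure zero. So almost every section in $U$ lies in $Z$. By Lemma~\ref{lem:type}$(a)$, any such section has the required properties.

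Now let $g=n=2$. Choose a holomorphic $1$-form $\alpha$ with a double zero and another, $\alpha'$, with two simple zeros elsewhere. The spectral curve $S=\{\eta^2=\alpha\alpha'\}$ is irreducible and has one node $j$, with unramified branches. Take $J=\{j\}$, and let $s_0$ be the twistor line through an invertible sheaf on $S$. By the last assertion of Proposition~\ref{prop:raise}, the sections $s_1$, $s_2$ and $s_3$ constructed as above already lie in $Z$.
\end{proof}

\begin{Corollary}\label{cor:components}
For all $g\geq2$ and $n\geq2$, each of the spaces $\cS'$, $\cS^{\rm irr}$ and $\cS$ has infinitely many connected components. If $(g,n)\neq(2,2)$, every continuous section of $Z\to\CP$ is homotopic to an element of $\cS'$.
\end{Corollary}

\begin{proof}
The degree is locally constant on $\cS^{\rm irr}$ and takes all integer values on $\cS'$. It extends to a locally constant function on $\cS$, because $L_Z$ extends to a topological line bundle on $\MDH$. Indeed, the twistor lines identify $\MDH$ topologically with the product of $S^2$ and the moduli space of polystable Higgs bundles \cite[Section~4]{Si97}. The determinant of the cohomology of $E\otimes K_\Sigma^{1/2}$ descends to that moduli space, since each stable summand contributes Euler characteristic zero. The last assertion follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:type}$(b)$.
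\end{proof}

\subsection{Critical points of the energy}

Let $\cS'_k\subset\cS'$ be the open and closed subset of sections of degree $k$. It is non-empty for every $k$ by Theorem~\ref{thm:main}. According to \cite[Theorem~3.3 and Corollary~5.3]{BBHR}, the energy $\mathcal E$ is, up to a constant factor, a holomorphic moment map on $\cS'$, and its critical points are the $\C^*$-fixed sections.

\begin{Corollary}\label{cor:energy}
For all but finitely many $k$, the energy $\mathcal E\colon\cS'_k\to\C$ is a submersion. If $n=2$, it has a critical point on $\cS'_k$ if and only if $k=0$.
\end{Corollary}

\begin{proof}
The values at $0$ and $\infty$ of a fixed section $s\in\cS'$ are stable variations of Hodge structure. By \cite[Proposition~5.16]{BBHR}, the degree of $s$ is determined by the degrees of their Hodge summands. The fixed locus in a moduli space of Higgs bundles has finitely many components, so only finitely many degrees occur.

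Let $n=2$. A stable fixed Higgs bundle either has $\Phi=0$, in which case we put $e=0$, or is $L\oplus L^{-1}$ with $\Phi\colon L\to L^{-1}K_\Sigma$ and $e=\deg L>0$. For $e=0$, the weights of $\C^*$ on the tangent space are $0$ and $1$. For $e>0$, the extreme weights are $-1$ and $2$, each with multiplicity $h^0(L^2K_\Sigma)=g-1+2e$. Thus the weights, even up to a common sign and shift, determine $e$.

If $s\in\cS'$ is fixed, then $N_s\cong H^0(N_s(-1))\otimes\cO(1)$ equivariantly, so the weights at $s(0)$ and $s(\infty)$ differ by a common shift. Hence both ends have the same invariant $e$. The section $s$ therefore has the same degree as the twistor line through $s(0)$, which is zero. Conversely, the twistor lines through stable fixed Higgs bundles are critical points in $\cS'_0$.
\end{proof}

\end{document}
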